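\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[One-cycles on products]{The integral Tate conjecture for one-cycles on products}
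\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be smooth projective varieties over a finite field, both with first Betti number zero, and let $\ell$ be a prime different from the characteristic. We prove that the cokernel of the integral $\ell$-adic cycle map on the one-cycles of $X\times Y$ is the direct sum of the cokernels for $X$ and $Y$. The strong integral Tate conjecture for one-cycles is therefore stable under such products, and it holds for every product of Enriques surfaces. The proof is unconditional: the cycles come from endomorphisms of Jacobians.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $k$ be a finite field, $G$ its absolute Galois group and $\ell\ne\operatorname{char}k$ a prime. In this article a \emph{variety} is smooth, projective and geometrically connected. For a $k$-variety $X$ of dimension $d$, write $Z(X)$ for the cokernel of the cycle map
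\begin{equation}\label{cl}
CH_1(X)\otimes\Z_\ell\to H^{2d-2}(X,\Z_\ell(d-1)).
\end{equation}
The \emph{strong integral Tate conjecture for one-cycles} asserts that $Z(X)=0$ \cite{CT,CTK}. Put $\bar X=X\otimes_k\bar k$, let $H_i(\bar X)$ be its homology with coefficients in $\Z_\ell$, and let $T_X=H_1(\bar X)/\text{torsion}$ be the Tate module of its Albanese variety. Our main result describes $Z$ for a product.

\begin{thm}\label{main}
Let $X,Y$ be $k$-varieties with $b_1(Y)=0$. Assume one of the following:

{\rm a)} $b_1(X)=0$;

{\rm b)} $H_2(\bar Y)(-1)$ is spanned by classes of curves, and $(T_X\otimes H_1(\bar Y)(-1))^G=0$.

\noindent Then the projections induce an isomorphism
\[Z(X\times Y)\overset{\sim}{\longrightarrow} Z(X)\oplus Z(Y).\]
\end{thm}

Case a) follows from the K\"unneth formula when $H_1(\bar X)=H_1(\bar Y)=0$. The difficulty lies with the torsion in these groups. It gives rise to classes on $X\times Y$ which are not products of a curve and a zero-cycle, and which survive all finite extensions of $k$. Over the complex numbers, torsion K\"unneth classes need not be algebraic, as Benoist and Ottem showed for an Enriques surface times a very general elliptic curve \cite{BO}.

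The published results for general varieties assume the Tate conjecture for \emph{all} surfaces over finite fields. Under that assumption, Schoen proved the integral Tate conjecture for one-cycles over $\bar k$ \cite{Sch2}. Under the same assumption, Scavia and Suzuki proved that $Z(X)=0$ for almost all $\ell$, if the characteristic is odd and $X$ lifts to the Witt vectors \cite[Th.~1.2]{SS}. Unconditional results are available for rationally connected varieties and fibrations in rational surfaces \cite{Ti,TX}, and for the cube of the Fermat cubic \cite{SS}. The closest to ours are those of Colliot-Th\'el\`ene and Scavia \cite{CTS,Sc} on the product of a curve and a surface, which require a condition on the Galois action. Case b) is a statement of that type in any dimension. Case a) needs no such condition.

Here is the idea of the proof. One reduces to the square of a surface $S$ and lets a curve $D$ move in a linear system on $S$. By Tate's theorem, every endomorphism of $H_1(\bar D)$ commuting with Frobenius gives a one-cycle with coefficients in $\Z_\ell$ on $D\times D$, and so on $S\times S$. We show that the class to be constructed comes from a spectral projector of some element of the arithmetic monodromy group. Such a projector varies continuously with the element. By Chebotarev's theorem, the element can then be replaced by an actual Frobenius.

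The combination of monodromy and Chebotarev's theorem goes back to Schoen, who also used extra endomorphisms of elliptic fibres to make cycles \cite{Sch1,Sch2}. The evaluation of a cocycle at Frobenius in \S\ref{cocycle} is parallel to a formula of \cite{SS}. The group theory in \S\ref{group} is of the kind used by Janssen for vanishing lattices \cite{Ja}.

We also obtain the following.
\begin{enumerate}
\item For arbitrary $X$ and $Y$, the part of the homology of $X\times Y$ which involves both factors and neither Albanese variety is algebraic (Theorem \ref{general}).
\item The map \eqref{cl} is onto for any product of surfaces with $b_1=0$, each of which satisfies the Tate conjecture (Corollary \ref{surfaces}).
\item There are applications to Colliot-Th\'el\`ene's local-global conjecture for zero-cycles over $k(t)$ (Corollary \ref{zero}).
\end{enumerate}

We do not prove the conjecture for all varieties, nor for all products: see \S\ref{limits}.

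\section{$\ell$-adic homology}

Apart from Lemma \ref{factor}, this section collects standard facts.

\subsection{Complexes of Galois modules}
A \emph{module} is a finitely generated $\Z_\ell$-module, and a \emph{lattice} is a free one. Actions of profinite groups are continuous. Any module with such an action is an equivariant quotient of a lattice.

Let $\sigma\in G$ be the arithmetic Frobenius, and let $D(k)$ be the bounded derived category of $G$-modules. It is equivalent to $D^b_c(\operatorname{Spec}k,\Z_\ell)$. We use homological degrees, and tensor products and duals are derived. We say that a complex is \emph{in degrees $\ge i$} if its homology is. It is then represented by a bounded complex of $G$-lattices vanishing below degree $i$. Between $G$-lattices, $\Ext^j=0$ for $j\ge2$.

For $N\in D(k)$ put $\h(N)=\Hom(\Z_\ell(1)[2],N)$. There is an exact sequence
\begin{equation}\label{hs}
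0\to H_3(N)(-1)_G\to \h(N)\to H_2(N)(-1)^G\to0 .
\end{equation}
In particular $\h(N)=0$ if $N$ is in degrees $\ge4$. By duality for $G$, each character of finite order of $\h(N)$ has the form
\begin{equation}\label{dual}
\nu\mapsto c\circ\nu\in H^1(G,\Z/\ell^n)=\Z/\ell^n
\end{equation}
for some $n$ and some $c:N\to\Z/\ell^n(1)[3]$. The last identification is evaluation at $\sigma$.

\subsection{The homology of a variety}\label{homology}
For a proper $k$-scheme $X$ put $C(X)=R\Gamma(\bar X,\Z_\ell)^\vee$. Its homology groups are the $H_i(\bar X)$, and $C(X\times Y)=C(X)\otimes C(Y)$. If $X$ is a variety, Poincar\'e duality identifies $\h(C(X))$ with the target of \eqref{cl}. We call a class \emph{algebraic} if it is in the image of \eqref{cl}.

\begin{defn}
Put $\tC(X)=\tau_{\ge1}C(X)$, and let $C^0(X)$ be the fibre of the natural map $\tC(X)\to T_X[1]$.
\end{defn}

Both complexes are in degrees $\ge1$, and $H_1(C^0(X))$ is the torsion of $H_1(\bar X)$. They are functorial in $X$; for $C^0$ this follows from $\Hom(C^0(X),T_Y)=0$.

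A variety has a zero-cycle of degree one, by the Lang--Weil estimates. Such a cycle gives a splitting $C(X)=\Z_\ell\oplus\tC(X)$, whose projectors are algebraic correspondences. Consequently
\begin{equation}\label{split}
Z(X\times Y)=Z(X)\oplus Z(Y)\oplus Z'(X,Y),
\end{equation}
where $Z'(X,Y)$ is the quotient of $\h(\tC(X)\otimes\tC(Y))$ by its algebraic classes.

We use two classical theorems.

\smallskip
(C) \emph{Chebotarev} \cite{Se}. For a connected smooth $k$-scheme of finite type and positive dimension, the Frobenius elements at closed points are dense in the fundamental group. Now $\Hom(\Z_\ell,C(X))$ is dual to $H^1(X,\Q_\ell/\Z_\ell)$. It follows that zero-cycles of degree zero span $\Hom(\Z_\ell,\tC(X))=H_1(\bar X)_G$.

\smallskip
(T) \emph{Tate} \cite{Ta}. For an abelian variety $J$ over $k$, one has $\End(J)\otimes\Z_\ell=\End(T_\ell J)^G$. Thus, if $D$ is a $k$-variety of dimension one, each element of $(H_1(\bar D)\otimes H_1(\bar D))(-1)^G$ is the geometric class of a divisor on $D\times D$, with coefficients in $\Z_\ell$ and of degree zero over both factors.

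\subsection{A factorisation lemma}
For a $G$-lattice $V$ put $V'=V^\vee(1)$. Let
\[\kappa_V\in\h(V[1]\otimes V'[1])=\End(V)^G\]
be the identity.

\begin{lemma}\label{factor}
Let $N,N'\in D(k)$ be in degrees $\ge1$, and let $\nu\in\h(N\otimes N')$. There are a $G$-lattice $V$ and morphisms $u:V[1]\to N$ and $u':V'[1]\to N'$ such that $\nu=(u\otimes u')\kappa_V$.
\end{lemma}

\begin{proof}
Represent $N$ and $N'$ by complexes of lattices vanishing below degree $1$. View $\nu$ as a morphism $A\to N$, where $A=(N')^\vee(1)[2]$ is a complex of lattices vanishing above degree $1$. The stupid truncations give triangles
\[A_{\le0}\to A\to A_1[1],\qquad N_1[1]\to N\to N_{\ge2}.\]
Since $\Ext^j$ vanishes between lattices for $j\ge 2$, we have $\Hom(A_{\le0},N_{\ge2})=0$. So the composite $A\to N\to N_{\ge2}$ factors through some $w:A_1[1]\to N_{\ge2}$.

The fibre of $(\mathrm{can},-w):N\oplus A_1[1]\to N_{\ge2}$ is an extension of $A_1[1]$ by $N_1[1]$. It is therefore $V[1]$ for a lattice $V$. By construction $\nu$ factors as $A\to V[1]\to N$. Take for $u$ the second map and for $u'$ the twisted dual of the first, with the appropriate sign.
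\end{proof}

\subsection{Morphisms to a two-term complex}\label{two}
Let $T$ be a connected scheme on which $\ell$ is invertible, with fundamental group $\pi$. We identify lisse sheaves with $\pi$-modules. Let $F$ be a $\pi$-lattice and let $K=[K_2\overset{d}{\to}K_1]$ be a complex of $\pi$-modules in degrees $2$ and $1$.

Morphisms $F[1]\to K$ in the derived category of $T$ correspond to isomorphism classes of data
\begin{equation}\label{ext}
0\to K_2\to\tF\to F\to0,\qquad \rho:\tF\to K_1,\qquad \rho|_{K_2}=d,
\end{equation}
consisting of an extension of $\pi$-modules and an equivariant map. The morphism attached to \eqref{ext} is
\[F[1]\simeq[K_2\to\tF]\to[K_2\to K_1].\]
Indeed, both sides classify torsors under $\Hom(F,K_2)$ with a trivialisation of the induced torsor under $\Hom(F,K_1)$; compare \cite[XVIII, 1.4]{SGA4}. In particular such a morphism is defined in the derived category of $\pi$-modules. It can therefore be restricted along any continuous homomorphism to $\pi$.

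\section{A family of curves on a surface}\label{family}

In this section $S$ is a $k$-variety of dimension two, with a rational point $x_0$ and a very ample curve $H$.

\subsection{The linear system}\label{system}
Put
\[K=\tau_{\le2}\operatorname{Cone}\big([H]:\Z_\ell(1)[2]\to\tC(S)\big).\]
Thus $H_1(K)=H_1(\bar S)$, and $H_2(K)$ is the quotient of $H_2(\bar S)$ by the class of $H$. Represent $K$ by a complex of $G$-modules $[K_2\to K_1]$ in which $K_1$ is a lattice. The point $x_0$ provides a morphism $C(S)\to\tC(S)\to K$.

Let $S'$ be the blow-up of $S$ at $x_0$, with exceptional curve $R$, and put $L=aH-2R$. We take $a$ so large that $L$ and $L-R$ are very ample and that $H^0(S',L)\to H^0(R,\mathcal O(2))$ is onto. The genus of the members of $|L|$ tends to infinity with $a$, while $K$ does not depend on $a$.

Let $\Sigma\subset|L|$ be the locus of singular members. It is the dual variety of $S'$, so it is geometrically irreducible. Let $f:\sD\to T=|L|-\Sigma$ be the family of smooth members, and put $\pi=\pi_1(T)$, $\bar\pi=\pi_1(\bar T)$. Put $\sC=(Rf_*\Z_\ell)^\vee$ and $F=H_1(\sC)$. There is a triangle
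\[\Z_\ell(1)[2]\to\tau_{\ge1}\sC\to F[1].\]
The map $\sD\to S$ gives a morphism $\tau_{\ge1}\sC\to K$ on $T$. It vanishes on $\Z_\ell(1)[2]$, because the fibres have class $a[H]$ in $S$. So it factors through a morphism
\[\iota:F[1]\to K.\]
This factorisation is unique, also after base change, since $K$ has no homology above degree $2$.

Let $(\tF,\rho)$ describe $\iota$ as in \eqref{ext}, and put $E=\Ker\rho$. By the weak Lefschetz theorem $F\to H_1(\bar S)$ is onto. Hence $\rho$ is onto, $E$ is a direct summand of the module $\tF$, and the sequence
\begin{equation}\label{coker}
E\overset{\partial}{\to}F\to H_1(\bar S)\to0
\end{equation}
is exact, where $\partial$ is the projection.

Fix a generator of $\Z_\ell(1)$. The intersection pairing becomes a unimodular alternating form $\la\ ,\ \ra$ on $F$, which we pull back to $\tF$. For $e\in E$ and $m\in\Z_\ell$, define a transvection of $\tF$ by
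\[t_e^m(x)=x+m\la x,e\ra e.\]
Let $\Gamma$ be the image of $\bar\pi$ in $\operatorname{Aut}(\tF)$. It preserves the form and acts trivially on $K_2$ and on $K_1=\tF/E$. We shall show that it contains all the $t_e^m$.

\subsection{Local monodromy}

\begin{lemma}\label{local}
There are mutually orthogonal elements $e_1,e_2,e_3\in E$, with sum zero, such that:

{\rm a)} $t_{e_i}^m\in\Gamma$ for all $i$ and $m$;

{\rm b)} $\Gamma$ is topologically generated by the conjugates of the $t_{e_1}^m$;

{\rm c)} the map $E\to\Z_\ell^2$, $e\mapsto(\la e,e_1\ra,\la e,e_2\ra)$, is onto.

\noindent Moreover, over $\bar k$, all members of a general pencil in $|L|$ are integral.
\end{lemma}

\begin{proof}
Work over $\bar k$. Choose a smooth connected $D'\in|L-R|$ meeting $R$ transversally, and put $D_0=D'\cup R$. This curve has three nodes, and they impose independent conditions on $|L|$. Let $B$ be the strict henselisation of $|L|$ at $D_0$. The smoothing parameters $s_1,s_2,s_3$ of the nodes are then part of a regular system of parameters of $B$, and $\Sigma$ is given there by $s_1s_2s_3=0$.

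The generic curve over the branch $s_1=0$ has a single, non-separating node. So $\Sigma$ is a hypersurface whose general member is integral. This proves the last assertion.

Put $B^\circ=B-\Sigma$, and take the base point of $T$ in $B^\circ$. We recall the Picard--Lefschetz theory of $D_0$ \cite[IX, XV]{SGA7}. The vanishing cycles $\delta_1,\delta_2,\delta_3\in F$, suitably oriented, have sum zero. They span an isotropic direct summand $F_0$ of rank two, with $F/F_0=H_1(D_0)$ and $F_0^\perp/F_0=H_1(D')$. An element $\gamma\in\pi_1(B^\circ)$ acts by
\begin{equation}\label{PL}
\gamma x=x+\sum_i m_i(\gamma)\la x,\delta_i\ra\delta_i ,
\end{equation}
where $m_i$ is, up to sign, the $\ell$-adic Kummer character of $s_i$.

We lift this formula to $\tF$. By proper base change, on $B^\circ$ the morphism $\tau_{\ge1}\sC\to K$ factors through the constant morphism $\tC(D_0)\to K$. The latter is zero on $H_2$, because $D'$ has class $a[H]$ in $S$ and $R$ is contracted. So it factors through $H_1(D_0)[1]$. By uniqueness, $\iota|_{B^\circ}$ is the composite of $F[1]\to(F/F_0)[1]$ with a constant morphism to $K$.

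Hence, as a $\pi_1(B^\circ)$-module, $\tF=M\times_{F/F_0}F$, where $M$ has trivial action and $\rho$ factors through $M$. Put $e_i=(0,\delta_i)\in E$. By \eqref{PL}, $\gamma$ acts on $\tF$ as $\prod_i t_{e_i}^{m_i(\gamma)}$.

The map $(m_1,m_2,m_3):\pi_1(B^\circ)\to\Z_\ell^3$ is onto, which gives a). The inertia group along $s_1=0$ acts through the group of the $t^m_{e_1}$. Since $\Sigma$ is irreducible and $|L|$ is simply connected, purity of the branch locus gives b).

Finally, $H_1(D')\to H_1(\bar S)$ is onto because $D'$ is ample in $S'$. By \eqref{coker} this means that $F=\partial E+F_0^\perp$. As $F\to F_0^\vee$ is onto, c) follows.
\end{proof}

\subsection{Generators of $E$}

\begin{lemma}\label{span}
The orbit $\Gamma e_1$ spans $E$.
\end{lemma}

\begin{proof}
Let $\lambda:E\to\Z/\ell$ be a linear form vanishing on $\Gamma e_1$. By Nakayama's lemma it suffices to show that $\lambda=0$. Extend $\lambda$ to $\tF$. By Lemma \ref{local} b), the extension is $\Gamma$-invariant.

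Work over $\bar k$. Let $S''\to\PP^1$ be the total space of a general pencil in $|L|$. It is a smooth blow-up of $\bar S$, its fibres are integral, and it has a section which is contracted in $\bar S$. Let $U\subset\PP^1$ be a nonempty affine open set over which it is smooth.

The restriction $\lambda|_{K_2}$ defines a morphism $K\to\Z/\ell[2]$, and so a class $\alpha\in H^2(\bar S,\Z/\ell)$. The form $\lambda$ is an invariant null-homotopy of the composite of this morphism with $\iota$. So the pull-back of $\alpha$ to $S''_U$ vanishes on $\tau_{\ge1}\sC$. It therefore comes from $H^2(U,\Z/\ell)$, which is zero.

Since the fibres are integral, the pull-back of $\alpha$ to $S''$ is a multiple of the class of a fibre. It has degree zero on the section, so it vanishes. Hence $\alpha=0$.

The fibre of $\tC(S)\to K$ is in degrees $\ge2$, so over $\bar k$ the map $\Hom(K,\Z/\ell[2])\to H^2(\bar S,\Z/\ell)$ is injective. Therefore $\lambda|_{K_2}=\mu d$ for some $\mu:K_1\to\Z/\ell$. Replacing $\lambda$ by $\lambda-\mu\rho$ does not change it on $E$. We may thus assume that $\lambda$ is an invariant form on $F$, that is, a section of $R^1f_*\Z/\ell$.

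Over $U$ this section lifts to a class in $H^1(S''_U,\Z/\ell)$. After subtracting a class coming from $U$, the lift is trivial on the section of the pencil. That section meets every fibre transversally, so the residues of the lift along the fibres vanish. The lift then extends to $S''$, and comes from $H^1(\bar S,\Z/\ell)$. Thus $\lambda$ factors through $H_1(\bar S)$, and it vanishes on $E$ by \eqref{coker}.
\end{proof}

\subsection{The monodromy group}\label{group}

\begin{prop}\label{big}
The group $\Gamma$ contains $t_e^m$ for all $e\in E$ and $m\in\Z_\ell$.
\end{prop}

\begin{proof}
Let $\Delta$ be the set of $\delta\in E$ such that $t_\delta^m\in\Gamma$ for all $m$. It is stable under $\Gamma$ and under scalars, and it spans $E$ by Lemma \ref{span}. If $\delta,\delta'\in\Delta$ pair to a unit, then $\delta+\delta'$ has the form $t_{\delta'}^m(\delta)$, and so lies in $\Delta$.

Put $e=e_1$. By Lemma \ref{local} c) there is $e'\in\Delta$ with $\la e,e'\ra=1$. Let $Q$ be the plane spanned by $e$ and $e'$, and write $E=Q\oplus W$ with $W$ orthogonal to $Q$. The $t_e^m$ and $t_{e'}^m$ generate a subgroup $\SL(Q)$ of $\Gamma$ which fixes $W$ pointwise. Let $\Pi\subset W$ be the projection of $\Delta$. It spans $W$.

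For $w\in E$ orthogonal to $e$, put $\eta(w)(x)=x+\la x,e\ra w+\la x,w\ra e$. Direct computation gives
\begin{equation}\label{eich}
\begin{gathered}
t^m_{be+w}=t_e^{mb^2}\,t_w^m\,\eta(mbw),\qquad \eta(be)=t_e^{2b},\\
\eta(w)\eta(w')=\eta(w+w')\,t_e^{\la w',w\ra}.
\end{gathered}
\end{equation}
So $W_0=\{w\in W\mid\eta(w)\in\Gamma\}$ is a closed subgroup of $W$, hence a submodule. We show in three steps that $W_0=W$.

1) \emph{If $w\in\Pi$ pairs to a unit with some $v\in W_0$, then $w\in W_0$.} Using $\SL(Q)$, we find $\delta=be+w$ in $\Delta$. The transvection $t^1_\delta$ fixes $e$, so it conjugates $\eta(v)$ into $\eta(v+\la v,w\ra\delta)$. By \eqref{eich}, $\la v,w\ra w\in W_0$.

2) \emph{There are $v,v'\in W_0$ which pair to a unit.} Write $e_2=be+v$ with $v\in W$. As $e$, $e_2$ and $e+e_2=-e_3$ lie in $\Delta$, \eqref{eich} shows that $v\in W_0$. By Lemma \ref{local} c), $v$ pairs to a unit with some element of $W$, hence with some $v'\in\Pi$. Then $v'\in W_0$ by 1).

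3) \emph{If $y+w\in\Delta$, with $y\in Q-\ell Q$ and $w\in W$, then $w\in W_0$.} Suppose not. By 1), $\la W_0,w\ra\subset\ell\Z_\ell$. Using $\SL(Q)$, we see that $e+w\in\Delta$. We also have $e'+v=\eta(-v)(e')\in\Delta$. These two elements pair to a unit, so $w+v\in\Pi$. But $w+v$ pairs to a unit with $v'$, so it lies in $W_0$ by 1). This is a contradiction.

By 1) and 3), an element of $\Delta$ either lies in $Q\oplus W_0$ or is orthogonal to it modulo $\ell$. By Lemma \ref{local} b), the image of $Q\oplus W_0$ in $E/\ell E$ is therefore stable under $\Gamma$. It contains $e_1$, so it is all of $E/\ell E$ by Lemma \ref{span}. Hence $W_0=W$.

Now let $w\in W$. Then $e'+w=\eta(-w)(e')$ lies in $\Delta$, and so does $e+w$. The first formula of \eqref{eich} gives $w\in\Delta$, and then $be+w\in\Delta$ for all $b$. Applying $\SL(Q)$, we get $\Delta=E$.
\end{proof}

\subsection{Prescribing a lift of Frobenius}
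Let $V$ be a $G$-lattice, and give $P=V\oplus V'$ its hyperbolic alternating form. The element $\sigma$ multiplies this form by $|k|$. Any lift of $\sigma$ to $\pi$ does the same to the form on $F$. Let $r$ be the rank of $P$, and let $s$ be the minimal number of generators of $H_1(\bar S)$.

\begin{prop}\label{realise}
Let $u:P[1]\to K$ be a morphism in $D(k)$. Suppose that $F$ has rank at least $4r+2s$. Then there are a lift $g\in\pi$ of $\sigma$ and an isometric embedding $\varphi:P\to F$ with the following property. If $G$ acts on $F$ and $\tF$ through $\sigma\mapsto g$, then $\varphi$ is equivariant and $\iota\circ\varphi=u$ in $D(k)$.
\end{prop}

\begin{proof}
Describe $u$ by $(\tP,\rho_P)$ as in \eqref{ext}, and pull the form of $P$ back to $\tP$. Call a linear map $\psi:\tP\to\tF$ \emph{admissible} if
\begin{itemize}
\item it is the identity on $K_2$, it preserves the forms, and $\rho\psi=\rho_P$;
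\item the map $E\to P^\vee$, $e\mapsto\la\psi(\cdot),e\ra$, is onto.
\end{itemize}
No equivariance is required. Lift a basis of $P$ to $p_1,\dots,p_r\in\tP$. An admissible map is determined by the images of the $p_i$.

\emph{Admissible maps exist.} Choose $x_i\in\tF$ with $\rho(x_i)=\rho_P(p_i)$, and let $E'\subset E$ be the orthogonal of the $x_i$. By \eqref{coker}, the image of $E'$ in $F/\ell F$ has codimension at most $r+s$. The form on this image therefore has rank at least $2r$. So $E'$ contains $r$ mutually orthogonal pairs $(a_i,b_i)$ with $\la a_i,b_i\ra=1$. Put
\[\psi(p_i)=x_i+a_i+\sum_{j<i}c_{ij}b_j .\]
For $j<i$ we get $\la\psi(p_j),\psi(p_i)\ra=\la x_j,x_i\ra+c_{ij}$, so the $c_{ij}$ can be chosen to make $\psi$ preserve the forms. Pairing with the $b_j$ gives the second condition.

\emph{The group $\Gamma$ is transitive on admissible maps.} Let $(x_i)$ and $(y_i)$ be the images of $(p_i)$ under two of them. Arguing by induction, suppose that $x_j=y_j$ for $j<i$. Let $E_i\subset E$ be the orthogonal of $x_1,\dots,x_{i-1}$. It contains $y_i-x_i$. The transvections along $E_i$ fix $x_1,\dots,x_{i-1}$, and they lie in $\Gamma$ by Proposition \ref{big}.

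If $\la x_i,y_i\ra$ is a unit, a transvection along $y_i-x_i$ takes $x_i$ to $y_i$. Suppose it is not a unit. By the second condition, the forms $\la x_i,\cdot\ra$ and $\la y_i,\cdot\ra$ both map $E_i$ onto $\Z_\ell$. A group is not the union of two proper subgroups, so some $e\in E_i$ pairs to a unit with both $x_i$ and $y_i$. Then $x_i+e$ also pairs to a unit with both. Two transvections along $E_i$ take $x_i$ to $x_i+e$ and then to $y_i$.

To conclude, let $\psi$ be admissible and let $g_0\in\pi$ lift $\sigma$. The map $g_0\psi\sigma^{-1}$ is admissible, so $\gamma g_0\psi\sigma^{-1}=\psi$ for some $\gamma\in\bar\pi$. Put $g=\gamma g_0$, and let $\varphi:P\to F$ be induced by $\psi$. Then $\psi$ is equivariant and identifies $(\tP,\rho_P)$ with the pull-back of $(\tF,\rho)$ by $\varphi$. This says that $\iota\circ\varphi=u$.
\end{proof}

\section{Construction of the cycles}

\begin{thm}\label{general}
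For any $k$-varieties $X$ and $Y$, the image of
\[\h(C^0(X)\otimes C^0(Y))\to\h(C(X\times Y))\]
consists of algebraic classes.
\end{thm}

\subsection{Proof of Theorem \ref{general}: first part}
By restriction and corestriction, we may replace $k$ by a finite extension of degree prime to $\ell$. Put $W=X\times Y\times\PP^2$. By Bertini's theorem and the Lang--Weil estimates, we may then assume that $W$ contains a smooth surface $S$, obtained by successive smooth ample sections, with a rational point.

The varieties $X$ and $Y$ are retracts of $W$, so it is enough to treat $W\times W$. By the weak Lefschetz theorem, $T_S=T_W$ and the cone of $C^0(S)\to C^0(W)$ is in degrees $\ge3$. The cone of the tensor square of this map is in degrees $\ge4$. By \eqref{hs}, the map $\h(C^0(S)^{\otimes2})\to\h(C^0(W)^{\otimes2})$ is onto. We are thus reduced to $X=Y=S$, and we use the notation of \S\ref{family}.

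\begin{lemma}\label{kernel}
The kernel of $\h(\tC(S)^{\otimes2})\to\h(K^{\otimes2})$ consists of algebraic classes.
\end{lemma}

\begin{proof}
Let $K'$ be the cone of $[H]$, so that $K=\tau_{\le2}K'$. The fibre of $K'^{\otimes2}\to K^{\otimes2}$ is in degrees $\ge4$, so we may replace $K$ by $K'$. The fibre of $\tC(S)^{\otimes2}\to K'^{\otimes2}$ receives a map from
\[\big(\Z_\ell(1)[2]\otimes\tC(S)\big)\oplus\big(\tC(S)\otimes\Z_\ell(1)[2]\big)\]
with cone $\Z_\ell(2)[5]$. So the kernel is spanned by the classes $[H]\times z$ and $z\times[H]$ with $z\in\Hom(\Z_\ell,\tC(S))$. These are algebraic by (C).
\end{proof}

Fix $\nu\in\h(C^0(S)^{\otimes2})$, with image $\nu_K\in\h(K^{\otimes2})$. Let $A\subset\h(K^{\otimes2})$ be the image of the algebraic classes of $S\times S$. The projection of $\h(C(S)^{\otimes2})$ onto $\h(\tC(S)^{\otimes2})$ preserves algebraic classes. In view of Lemma \ref{kernel}, it therefore suffices to prove that $\nu_K\in A$.

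Since $A$ is a submodule of a finitely generated $\Z_\ell$-module, it is enough to prove
\begin{equation}\label{goal}
\chi(\nu_K)=0
\end{equation}
for each character $\chi$ of finite order of $\h(K^{\otimes 2})$ which vanishes on $A$.

By Lemma \ref{factor}, $\nu_K=(u\otimes u')\kappa_V$, where $u:V[1]\to K$ and $u':V'[1]\to K$ factor through $C^0(S)$. Put $P=V\oplus V'$. We now choose the integer $a$ of \S\ref{system} large enough for Proposition \ref{realise} to apply to $P$.

\subsection{A cocycle}\label{cocycle}
Represent $\chi$ by $c:K^{\otimes2}\to\Z/\ell^n(1)[3]$, as in \eqref{dual}. The intersection form identifies $(F\otimes F)(-1)$ with $\End(F)$. So $c\circ(\iota\otimes\iota)$ is a class in
\[H^1\big(\pi,\Hom(\End(F),\Z/\ell^n)\big).\]
Choose a continuous cocycle $g\mapsto c_g$ representing it. The function
\[\pi\times\End(F)\to\Z/\ell^n,\qquad (g,\xi)\mapsto c_g(\xi),\]
is locally constant.

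Suppose that $\xi$ commutes with $g$, and restrict along the map $\hat\Z\to\pi$ sending $1$ to $g$. Then $c\circ(\iota\otimes\iota)\circ\xi$ is an element of $H^1(\hat\Z,\Z/\ell^n)$, and its value at $1$ is $c_g(\xi)$.

\begin{lemma}\label{frob}
If $g$ is a Frobenius element at a closed point $t\in T$ and $\xi\in\End(F)$ commutes with $g$, then $c_g(\xi)=0$.
\end{lemma}

\begin{proof}
Let $D$ be the fibre at $t$. By (T), $\xi$ is the geometric class of a $\Z_\ell$-divisor $z$ on $D\times_{k(t)}D$, of degree zero over both factors. Because of these degrees, the class of $z$ over $k(t)$ lies in the summand $\h(\tC(D)^{\otimes2})$. Its image in $\h(K^{\otimes2})$ over $k(t)$ is therefore $(\iota\otimes\iota)\xi$.

The corestriction of this image to $k$ comes from the push-forward of $z$ to $S\times S$, so it lies in $A$. Corestriction from $H^1(k(t),\Z/\ell^n)$ to $H^1(k,\Z/\ell^n)$ is the identity once both groups are identified with $\Z/\ell^n$ by their Frobenius elements. Hence $c_g(\xi)$ is the value of $\chi$ on an element of $A$.
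\end{proof}

\subsection{End of the proof of Theorem \ref{general}}
Apply Proposition \ref{realise} to $(u,u'):P[1]\to K$, and use $\varphi$ to view $P$ inside $F$. We obtain a lift $g$ of $\sigma$ which preserves the decomposition
\[F=V\oplus V'\oplus P^\perp .\]
Let $\xi$ be the projector onto $V$. It is the image of $\pm\kappa_V$ in $\End(F)$. Since $\iota\circ\varphi=(u,u')$, we have
\begin{equation}\label{value}
c_g(\xi)=\pm\chi(\nu_K).
\end{equation}

We first move $g$ so as to separate its eigenvalues. The image of $P$ in $H_1(\bar S)$ is finite, because $u$ and $u'$ factor through $C^0(S)$. By \eqref{coker}, $\ell^bP\subset\partial E$ for some $b$. By Proposition \ref{big}, the image of $\bar\pi$ in $\Sp(F)$ contains the transvections along $\ell^bP$. Their logarithms span the Lie algebra of $\Sp(P)$. So this image contains an open subgroup of $\Sp(P)$, acting trivially on $P^\perp$.

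For $\lambda\in\Z_\ell^\times$, let $d_\lambda$ act by $\lambda$, $\lambda^{-1}$ and $1$ on $V$, $V'$ and $P^\perp$. A surjection of profinite groups is open. Hence, for $\lambda$ close enough to $1$, the element $d_\lambda$ lifts to some $\gamma_\lambda\in\bar\pi$ in any prescribed neighbourhood of $1$. Put $g'=\gamma_\lambda g$. It commutes with $\xi$, and we can arrange that $c_{g'}(\xi)=c_g(\xi)$. By avoiding finitely many $\lambda$, we also arrange that $g'$ has no eigenvalue on $V$ in common with $V'\oplus P^\perp$.

The characteristic polynomial of $g'$ on $F$ is now a product $p_1p_2$ of factors which are coprime over $\Q_\ell$, and $\xi$ is the spectral projector belonging to $p_1$. By Hensel's lemma, the characteristic polynomial of any $g''$ near $g'$ has a nearby factorisation. The corresponding projector $\xi''\in\End(F)\otimes\Q_\ell$ commutes with $g''$, and it tends to $\xi$ as $g''$ tends to $g'$. So for $g''$ close enough to $g'$, we have
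\[\xi''\in\End(F)\quad\text{and}\quad c_{g''}(\xi'')=c_{g'}(\xi).\]
By (C) we may take for $g''$ a Frobenius element. Lemma \ref{frob} then gives $c_g(\xi)=0$. With \eqref{value} this proves \eqref{goal}, and the theorem.\qed

\section{Applications}

\subsection{Proof of Theorem \ref{main}}
By \eqref{split} we must show that $Z'(X,Y)=0$. As $b_1(Y)=0$, we have $C^0(Y)=\tC(Y)$. In case a) the same holds for $X$, and Theorem \ref{general} gives the result.

In case b), consider the exact sequence
\[\h(C^0(X)\otimes\tC(Y))\to\h(\tC(X)\otimes\tC(Y))\to\h(T_X[1]\otimes\tC(Y)).\]
By Theorem \ref{general} it suffices to show that the algebraic classes of the middle group map onto the last one. By \eqref{hs} and the hypothesis, the last group is $(T_X\otimes H_2(\bar Y)(-1))_G$.

Choose a finite extension $k'/k$, with absolute Galois group $G'$, and curves $B_j\subset Y_{k'}$ whose classes span $H_2(\bar Y)(-1)$. By (C), the cycles $z\times B_j$, where $z$ is a zero-cycle of degree zero on $X_{k'}$, span
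\[(T_X)_{G'}\otimes H_2(\bar Y)(-1)=(T_X\otimes H_2(\bar Y)(-1))_{G'}.\]
Corestriction is the natural surjection from $G'$-coinvariants to $G$-coinvariants. So the push-forwards of these cycles to $X\times Y$ span the last group.\qed

\subsection{Case of a product of surfaces}

\begin{cor}\label{surfaces}
Let $S_1,\dots,S_n$ be $k$-varieties of dimension two with $b_1=0$. Then
\[Z(S_1\times\dots\times S_n)=\bigoplus_iT_\ell\Br(S_i).\]
This group is torsion-free. It vanishes if and only if each $S_i$ satisfies the Tate conjecture for divisors.
\end{cor}

\begin{proof}
The Kummer sequence gives $Z(S_i)=T_\ell\Br(S_i)$, and the vanishing of this group is equivalent to the Tate conjecture for $S_i$ \cite{Ta2}. Now apply Theorem \ref{main} a) inductively.
\end{proof}

The Tate conjecture holds for a surface whose geometric Picard number equals $b_2$. So \eqref{cl} is onto for every product of Enriques surfaces.

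To see what is gained, take two Enriques surfaces in odd characteristic and $\ell=2$. Then $H_1(\bar S_i)=\Z/2$. Consider the products of a curve and a zero-cycle, taken over all finite extensions of $k$ and pushed forward. By \eqref{hs} and the K\"unneth formula, they span a subgroup of index $4$ in $H^6(S_1\times S_2,\Z_2(3))$. One factor $2$ comes from $H_1(\bar S_1)\otimes H_1(\bar S_2)$, and the other from $\operatorname{Tor}(H_1(\bar S_1),H_1(\bar S_2))$.

The algebraicity of the first class has a concrete consequence. Over $\bar k$ there is a smooth projective curve, mapping to both surfaces, on which the two canonical classes pull back to $2$-torsion line bundles with Weil pairing $-1$.

\subsection{Zero-cycles over $k(t)$}
Let $V$ be a variety of dimension $e$ over the function field of a curve over $k$. Colliot-Th\'el\`ene's conjecture at $\ell$ \cite[Conj.~2.2]{CT} concerns families $(z_v)$ of zero-cycles over the completions which are orthogonal to $\Br(V)\{\ell\}$. It predicts that, for each $n$, some zero-cycle on $V$ has the same class as $z_v$ in $H^{2e}(V_v,\mu_{\ell^n}^{\otimes e})$ for all $v$. It holds if $V$ is the generic fibre of a $k$-variety $\mathcal V$ with $Z(\mathcal V)=0$ \cite[Prop.~3.2]{CT}.

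\begin{cor}\label{zero}
Let $V$ be a $k(t)$-variety of dimension one. Assume that its Jacobian has trivial $k(t)/k$-trace, and that the $\ell$-primary part of its Tate--Shafarevich group is finite. Let $Y$ be a $k$-variety with $b_1(Y)=0$ and $Z(Y)=0$, for example a product of Enriques surfaces. Then the conjecture holds at $\ell$ for $V\times_kY$.
\end{cor}

\begin{proof}
Let $X\to\PP^1$ be a regular projective model of $V$. The first assumption gives $b_1(X)=0$. The second implies that $\Br(X)\{\ell\}$ is finite \cite[\S4]{Gr}, so $Z(X)=0$. By Theorem \ref{main} a), $Z(X\times Y)=0$.
\end{proof}

\subsection{Other cases}\label{limits}
The last step of the proof of Theorem \ref{general} moves the eigenvalues of $g$ on $P$. This is possible because $P$ has finite image in $H_1(\bar S)$. On the Tate module of the Albanese variety the eigenvalues cannot be moved. For this reason the argument does not treat the product of an Enriques surface with an arbitrary curve. It also says nothing about $\ell=\operatorname{char}k$.

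\begin{thebibliography}{99}
\bibitem{BO} O. Benoist, J. C. Ottem, \emph{Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero}, Comment. Math. Helv. 95 (2020).
\bibitem{CT} J.-L. Colliot-Th\'el\`ene, \emph{Conjectures de type local-global sur l'image des groupes de Chow dans la cohomologie \'etale}, Proc. Sympos. Pure Math. 67 (1999).
\bibitem{CTK} J.-L. Colliot-Th\'el\`ene, B. Kahn, \emph{Cycles de codimension $2$ et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis}, J. K-Theory 11 (2013).
\bibitem{CTS} J.-L. Colliot-Th\'el\`ene, F. Scavia, \emph{Sur la conjecture de Tate enti\`ere pour le produit d'une courbe et d'une surface $CH_0$-triviale sur un corps fini}, arXiv:2001.10515.
\bibitem{Gr} A. Grothendieck, \emph{Le groupe de Brauer III}, in Dix expos\'es sur la cohomologie des sch\'emas, 1968.
\bibitem{Ja} W. A. M. Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. 266 (1983).
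\bibitem{Sc} F. Scavia, \emph{Autour de la conjecture de Tate enti\`ere pour certains produits de dimension $3$ sur un corps fini}, \'Epijournal G\'eom. Alg\'ebrique 6 (2022).
\bibitem{SS} F. Scavia, F. Suzuki, \emph{Vanishing of degree $3$ unramified cohomology over finite fields}, arXiv:2609.36188.
\bibitem{Sch1} C. Schoen, \emph{On the computation of the cycle class map for nullhomologous cycles over the algebraic closure of a finite field}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).
\bibitem{Sch2} C. Schoen, \emph{An integral analog of the Tate conjecture for one-dimensional cycles on varieties over finite fields}, Math. Ann. 311 (1998).
\bibitem{Se} J.-P. Serre, \emph{Zeta and $L$ functions}, in Arithmetical Algebraic Geometry, 1965.
\bibitem{Ta} J. Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2 (1966).
\bibitem{Ta2} J. Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki, exp. 306 (1966).
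\bibitem{Ti} Z. Tian, \emph{Local-global principle and integral Tate conjecture for certain varieties}, arXiv:2211.15915.
\bibitem{TX} Z. Tian, Z. Xu, \emph{Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties}, arXiv:2612.03876.
\bibitem{SGA4} SGA 4, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, vol. 3, Lecture Notes in Math. 305.
\bibitem{SGA7} SGA 7, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique}, Lecture Notes in Math. 288 and 340.
\end{thebibliography}

\end{document}
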